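\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Counting affine quadric surfaces\\ without integral points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a non-zero integer $n$. Santens proved that the number of indefinite equations $ax^2+by^2+cz^2=n$ of height at most $B$ which fail the integral Hasse principle lies between constant multiples of $B^{3/2}(\log B)^{1/2}$ and $B^{3/2}(\log B)^{3/2}$. We give a short proof of both bounds. The two powers of $\log B$ come from one elementary lemma about products of primes that split in a quadratic field.
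\end{abstract}

\section{Introduction}

An equation that is soluble in $\Z$ is also soluble in $\R$ and in every ring $\Z_p$ of $p$-adic integers. If it has all these local solutions but no solution in $\Z$, it is said to fail the integral Hasse principle. Consider the equations $q=n$, with $q$ a non-degenerate indefinite integral quadratic form and $n\neq0$. There are no failures in four or more variables. In three variables there are, and Colliot-Th\'el\`ene and Xu \cite{CTX} showed that all of them are due to the Brauer-Manin obstruction.

Mitankin \cite{Mit} asked how frequent these failures are among diagonal forms. Fix $n\in\Z\setminus\{0\}$, and let $\mathcal F_n$ be the family of surfaces
\[
X_{a,b,c}:\quad ax^2+by^2+cz^2=n,
\]
where $a,b,c$ are non-zero integers, not all of the same sign. Write $X(\A_\Z)=X(\R)\times\prod_pX(\Z_p)$ and
\[
N_{\Br}(B)=\bigl|\{X_{a,b,c}\in\mathcal F_n: |a|,|b|,|c|\le B,\ X_{a,b,c}(\A_\Z)\ne\emptyset,\ X_{a,b,c}(\Z)=\emptyset\}\bigr|.
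\]
Mitankin obtained $B^{3/2}(\log B)^{-1/2}\ll_n N_{\Br}(B)\ll_n B^{3/2}(\log B)^3$. Our purpose is to give a simpler proof of the following improvement, due to Santens \cite[Theorem~1.1]{San}.

\begin{theorem}\label{main}
For every non-zero integer $n$ we have, as $B\to\infty$,
\[
B^{\frac32}(\log B)^{\frac12}\ll_n N_{\Br}(B)\ll_n B^{\frac32}(\log B)^{\frac32}.
\]
\end{theorem}

The logarithms in the upper bound come from the primes dividing two of $a,b,c$ to an odd power. Santens restricts these primes by means of local solubility. The resulting conditions tie the primes to one another and lead to a character sum in six variables. He estimates it by the method of Friedlander and Iwaniec \cite{FI}, using a bilinear inequality for Jacobi symbols and an estimate of Siegel-Walfisz type. We use a different restriction: if the Hasse principle fails, then every such prime not dividing $2n$ or the discriminant of $\Q(\sqrt{-abcn})$ splits in this field. These primes contribute a square to $abc$, so the field does not depend on them. The sum to be estimated is therefore just the cube of a sum in one variable.

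The same one-variable sum gives the lower bound. Santens proves an asymptotic formula for a subfamily, using a count of pairwise coprime triples and the Selberg-Delange method. We count a different subfamily, keeping all terms positive, and need neither tool.

The only advanced result that we use is the theorem of Colliot-Th\'el\`ene and Xu, on which \cite{Mit} and \cite{San} also rest. No result of those two papers is assumed, and no theorem on the distribution of primes is needed.

Several ingredients have earlier sources. The splitting condition belongs to the classical theory of spinor exceptions \cite{Kne,SP}; we derive it from a polynomial identity. Lemma~\ref{local}(1) is a special case of \cite[Proposition~2.2]{Mit}, and our factorisation of the coefficients adapts the one in \cite[\S4]{Mit}. The subfamily for the lower bound is a variant of an example of Schulze-Pillot and Xu \cite[Example~1.2]{SPX}. Surfaces of the same shape, with the same obstruction, appear in work of Mitankin, Nakahara and Streeter \cite[\S8]{MNS}. That paper states a stronger lower bound, which we discuss in Remark~\ref{rem}.

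\subsubsection*{Structure}
Section~2 recalls the theorem of Colliot-Th\'el\`ene and Xu and deduces a necessary condition for failure of the Hasse principle. Section~3 proves the lower bound and then the upper bound. Throughout, $p$ is a prime, $(\cdot,\cdot)_p$ is the Hilbert symbol \cite[Chapter~III]{Ser}, $\phi$ is Euler's function and $\tau$ is the divisor function.

\section{Brauer-Manin obstruction}

\subsection{The general obstruction}

Let $X$ be an affine scheme of finite type over $\Z$. A class $\alpha\in\Br(X_\Q)$ can be evaluated at a point $P_v\in X(\Q_v)$, and the result has a local invariant $\inv_v\alpha(P_v)\in\Q/\Z$. The Brauer-Manin set $X(\A_\Z)^{\Br}$ consists of the $(P_v)_v\in X(\A_\Z)$ such that
\[
\sum_v\inv_v\alpha(P_v)=0\qquad\text{for all }\alpha\in\Br(X_\Q).
\]
By global reciprocity this set contains $X(\Z)$, and it is enough to test generators of $\Br(X_\Q)/\Br(\Q)$. We only need classes given by a quaternion algebra $\alpha=(\ell,d)$, with $\ell$ a regular function and $d\in\Q^*$. At a point $P\in X(\Q_p)$ with $\ell(P)\ne0$, the invariant is $0$ if $(\ell(P),d)_p=1$ and $\frac12$ otherwise.

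\subsection{The obstruction for affine quadric surfaces}

Let $X=X_{a,b,c}\in\mathcal F_n$ with $X(\A_\Z)\neq\emptyset$. Put $q=ax^2+by^2+cz^2$, and let $\langle\cdot,\cdot\rangle$ be the symmetric bilinear form with $\langle P,P\rangle=q(P)$. By the Hasse-Minkowski theorem there is a point $P_0\in X(\Q)$. We set
\[
d=-abcn,\qquad \ell(P)=n-\langle P_0,P\rangle,
\]
so that $\ell=0$ is the tangent plane at $P_0$.

\begin{theorem}[{Colliot-Th\'el\`ene and Xu \cite[Theorem~6.3, \S5.6, \S5.8]{CTX}}]\label{ctx}
If $X(\A_\Z)^{\Br}\ne\emptyset$, then $X(\Z)\neq\emptyset$. The group $\Br(X_\Q)/\Br(\Q)$ is trivial if $d$ is a square. Otherwise it has order $2$ and is generated by $\alpha=(\ell,d)$.
\end{theorem}

We obtain a necessary condition for failure by comparing the values of $\alpha$ at $(x,y,z)$ and $(-x,-y,z)$. In classical terms, the condition says that the spinor norm of this rotation is a local norm from $\Q(\sqrt d)$.

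\begin{lemma}\label{symbol}
Suppose that $X$ fails the integral Hasse principle. Then $d$ is not a square. Moreover, if $q$ is equivalent over $\Z_p$ to $a'x^2+b'y^2+c'z^2$, then $(a'b',d)_p=1$.
\end{lemma}

\begin{proof}
Theorem~\ref{ctx} gives the first claim. It also shows that $\inv_p\alpha$ is constant on $X(\Z_p)$. Otherwise we could adjust the $p$-component of a point of $X(\A_\Z)$ to make the sum of the invariants zero.

Work in the new coordinates over $\Z_p$. Write $P_0=(x_0,y_0,z_0)$, and let $d'=-a'b'c'n$, which is $d$ times a square. If $P=(x,y,z)$ lies in $X(\Z_p)$, then so does $P'=(-x,-y,z)$, and
\[
\ell(P)\ell(P')=(n-c'z_0z)^2-(a'x_0x+b'y_0y)^2.
\]
Now
\begin{align*}
(n-c'z_0z)^2&=(n-c'z_0^2)(n-c'z^2)+c'n(z-z_0)^2,\\
(a'x_0x+b'y_0y)^2&=(a'x_0^2+b'y_0^2)(a'x^2+b'y^2)-a'b'(x_0y-y_0x)^2.
\end{align*}
The first terms on the right are equal, because $P_0$ and $P$ lie on $X$. Subtracting and multiplying by $a'b'$ gives
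\begin{equation}\label{identity}
a'b'\,\ell(P)\ell(P')=\bigl(a'b'(x_0y-y_0x)\bigr)^2-d'(z-z_0)^2.
\end{equation}
The surface $X_{\Q_p}$ is smooth and irreducible, so the non-empty $p$-adically open set $X(\Z_p)$ is Zariski dense in it. We may thus choose $P$ with $\ell(P)\ell(P')\ne0$. The right-hand side of \eqref{identity} is then a non-zero norm, so
\[
(a'b',d)_p=(\ell(P),d)_p\,(\ell(P'),d)_p.
\]
This equals $1$, since $\inv_p\alpha$ is constant.
\end{proof}

\section{The proof of Theorem \ref{main}}

\subsection{The lower bound}

For a real Dirichlet character $\chi$, let $\M_\chi$ be the set of squarefree positive integers all of whose prime factors satisfy $\chi(p)=1$. Let $\psi=(\frac{\cdot}{5})$. We begin with a supply of failures.

\begin{lemma}\label{family}
Let $m\in\M_\psi$, and let $r,s,t$ be positive integers with $t$ even and coprime to $5mrs$. Then the equation
\begin{equation}\label{surface}
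5mr^2x^2-25ms^2y^2+t^2z^2=1
\end{equation}
fails the integral Hasse principle.
\end{lemma}

\begin{proof}
The point $(0,0,1/t)$ is a solution in $\R$, and in $\Z_p$ for $p\nmid t$. If $p\mid t$, then $5mrs$ is a $p$-adic unit. Taking $z=0$, it suffices to know that $U^2-5V^2$ represents every unit of $\Z_p$. For odd $p\neq 5$ this holds modulo $p$, as for any non-degenerate binary form, and Hensel's lemma applies. For $p=2$, the values $1,-5,-19,-1$ at $(1,0),(0,1),(1,2),(2,1)$ cover the four square classes of units.

Suppose that there is a solution in $\Z$, and put $U=rx$, $V=sy$, $W=tz$. Then $W$ is even and
\[
(1-W)(1+W)=5m(U^2-5V^2).
\]
After changing the sign of $z$ if necessary, $W\equiv1\pmod 5$. Thus $\psi(|1+W|)=-1$, and some prime $p$ with $\psi(p)=-1$ divides $1+W$ to an odd power. This prime is odd, so it does not divide $1-W$. It does not divide $5m$ either. Hence $v_p(U^2-5V^2)$ is odd. This is impossible, since $(\frac5p)=-1$ by quadratic reciprocity.
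\end{proof}

To count these surfaces we need to estimate
\[
M_\chi(T)=\sum_{m\le T,\ m\in\M_\chi}\frac1m.
\]
The next lemma uses the classical device of comparing with the non-negative function $1*\chi$. Its first part will be used for the upper bound.

\begin{lemma}\label{split}
Let $T\ge2$. The following hold with absolute implied constants.
\begin{enumerate}
\item[(1)] $M_\chi(T)^2\ll\log Q\log T$ for every real non-principal character $\chi$ modulo $Q$.
\item[(2)] $M_\psi(T)^2\gg\log T$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\rho(h)=\sum_{j\mid h}\chi(j)$ is multiplicative. Its value at $p^e$ is $e+1$, $1$ or $\frac12(1+(-1)^e)$ according as $\chi(p)$ is $1$, $0$ or $-1$. In particular $\rho\geq0$. Put
\begin{equation}\label{convolution}
S(T)=\sum_{h\le T}\frac{\rho(h)}h=\sum_{i\le T}\frac1i\sum_{j\le T/i}\frac{\chi(j)}j.
\end{equation}

(1) The terms $j\le Q$ contribute $O(\log Q)$ to the inner sum. The others contribute $O(1)$ by partial summation, as the sum of $\chi$ over any interval is at most $Q$ in absolute value. So $S(T)\ll\log Q\log T$. A product $h$ of two elements of $\M_\chi$ has at most $\tau(h)=\rho(h)$ such factorisations. Hence $M_\chi(T)^2\le S(T^2)\ll\log Q\log T$.

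(2) For $\chi=\psi$ the inner sum in \eqref{convolution} is at least $1-\frac12-\frac13=\frac16$, because the later non-zero terms decrease in size and come in blocks with signs $+,+,-,-$. So $S(T)\gg\log T$. If $\rho(h)\ne0$, then $h=g^2h'$ or $h=5g^2h'$, where $h'$ is the part of $h$ composed of primes with $\psi(p)=1$. In this case $\rho(h)$ is the number of factorisations $h'=h_1h_2$. Each $h_i$ is a square times an element of $\M_\psi$, and therefore
\[
S(T)\le\tfrac65\zeta(2)\bigl(\zeta(2)M_\psi(T)\bigr)^2.\qedhere
\]
\end{proof}

Let $B$ be large and put $T=\sqrt{B/(25|n|)}$. We count the quadruples in Lemma~\ref{family} with
\[
t\le T,\qquad m\le T,\qquad r,s\le T/\sqrt m.
\]
Multiplying \eqref{surface} by $n$ turns each of them into a surface counted by $N_{\Br}(B)$. Different quadruples give different coefficients, since $m$ is squarefree.

We choose $t$ first. From $t/\phi(t)=\sum_{j\mid t}\mu^2(j)/\phi(j)$ we get
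\[
\sum_{t\le T}\frac t{\phi(t)}\le T\prod_p\Bigl(1+\frac1{p(p-1)}\Bigr)\le3T.
\]
So at most $T/20$ integers $t\le T$ have $\phi(t)<t/60$. This leaves $\gg T$ integers $t\le T$ with $t\equiv2\pmod{10}$ and $\phi(t)\ge t/60$. Fix one of them.

For $R\ge\sqrt T$, the number of positive integers up to $R$ that are coprime to $t$ is $R\phi(t)/t+O(\tau(t))\gg R$, because $\tau(t)\ll T^{1/4}$. Each $m\le T$ in $\M_\psi$ that is coprime to $t$ therefore admits $\gg T^2/m$ pairs $(r,s)$. Separating off the prime factors that an element of $\M_\psi$ shares with $t$ shows that
\[
\sum_{\substack{m\le T,\ m\in\M_\psi\\ \gcd(m,t)=1}}\frac1m\ \ge\ M_\psi(T)\prod_{p\mid t}\Bigl(1+\frac1p\Bigr)^{-1}\ge\ \frac{\phi(t)}tM_\psi(T)\ \geq\ \frac{M_\psi(T)}{60}.
\]
Summing over $t$ and applying Lemma~\ref{split}(2), we obtain
\[
N_{\Br}(B)\gg T^3M_\psi(T)\gg_n B^{\frac32}(\log B)^{\frac12}.
\]

\subsection{The upper bound}

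We use two consequences of Lemma~\ref{symbol}.

\begin{lemma}\label{local}
Suppose that $X_{a,b,c}\in\mathcal F_n$ fails the integral Hasse principle, and let $p\nmid2n$.
\begin{enumerate}
\item[(1)] We have $v_p(abc)\ne1$.
\item[(2)] If exactly two of $v_p(a),v_p(b),v_p(c)$ are odd, then $d=-abcn$ is a square in $\Q_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise we may assume that $v_p(a)=1$ and $p\nmid bc$. Choose $\lambda,\nu\in\Z$ such that $\varepsilon=\lambda^2+bc\nu^2$ is a quadratic non-residue modulo $p$. The substitution $(y,z)\mapsto(\lambda y-c\nu z,\ b\nu y+\lambda z)$ has unit determinant $\varepsilon$, and it takes $q$ to $ax^2+\varepsilon by^2+\varepsilon cz^2$. Lemma~\ref{symbol} gives $(ab,d)_p=(\varepsilon ab,d)_p=1$, so $(\varepsilon,d)_p=1$. This is false, since $v_p(d)=1$.

(2) After permuting the variables we may assume that $v_p(ab)$ is odd. Since $v_p(d)$ is even, we can write $d=p^{2e}d_0$ with $p\nmid d_0$. Then $(\frac{d_0}p)=(ab,d)_p=1$ by Lemma~\ref{symbol}.
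\end{proof}

Let $X_{a,b,c}$ be counted by $N_{\Br}(B)$. Call $p$ \emph{bad} if $p\mid2n$ or $v_p(abc)$ is odd. Let $a_0,b_0,c_0$ be the parts of $a,b,c$ composed of bad primes, taken with the signs of $a,b,c$, and put $k=a_0b_0c_0$. By Lemma~\ref{local}(1), $k$ belongs to
\[
\mathcal K=\{k\in\Z\setminus\{0\}:\ p\mid k\text{ and }p\nmid2n\ \Rightarrow\ p^3\mid k\}.
\]
At every other prime, either none or two of the valuations of $a,b,c$ are odd. Hence
\begin{equation}\label{factorisation}
a=a_0u_2u_3r^2,\qquad b=b_0u_1u_3s^2,\qquad c=c_0u_1u_2t^2,
\end{equation}
where $r,s,t$ are positive integers and $u_1,u_2,u_3\le B$ are pairwise coprime squarefree positive integers without bad prime factors.

The key point is that the square class of
\[
d=-nk\,(u_1u_2u_3rst)^2
\]
depends only on $k$. By Lemma~\ref{symbol}, $-nk$ is not a square. The Kronecker symbol $\chi_k=(\frac{-4nk}{\cdot})$ is thus a real non-principal character modulo $4|nk|$. A prime dividing $u_1u_2u_3$ does not divide $2nk$, so Lemma~\ref{local}(2) gives
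\[
u_1,u_2,u_3\in\M_{\chi_k}.
\]

Given $a_0,b_0,c_0$ and the $u_i$, the inequalities $|a|,|b|,|c|\leq B$ leave at most
\[
\frac{B^{3/2}}{|k|^{1/2}u_1u_2u_3}
\]
choices for $(r,s,t)$ in \eqref{factorisation}. Each $k$ comes from at most $4\tau(|k|)^2$ triples $(a_0,b_0,c_0)$. Summing over the $u_i$, then applying Lemma~\ref{split}(1) and the divisor bound $\tau(|k|)^2(\log4|nk|)^{3/2}\ll_n|k|^{1/10}$, we find
\[
N_{\Br}(B)\le4B^{\frac32}\sum_{\substack{k\in\mathcal K\\ -nk\text{ not a square}}}\frac{\tau(|k|)^2}{|k|^{1/2}}\,M_{\chi_k}(B)^3
\ll_n B^{\frac32}(\log B)^{\frac32}\sum_{k\in\mathcal K}|k|^{-\frac25}.
\]
The last sum equals
\[
2\prod_{p\mid2n}\frac1{1-p^{-2/5}}\ \prod_{p\nmid2n}\Bigl(1+\frac{p^{-6/5}}{1-p^{-2/5}}\Bigr),
\]
which is finite. Both bounds of Theorem~\ref{main} are now proved. \qed

\begin{remark}\label{rem}
The restriction on the prime factors of $m$ in Lemma~\ref{family} cannot be dropped. For example, $15x^2-75y^2+16z^2=1$ has the solution $(2,1,1)$. More generally, allow $m$ in \eqref{surface} to be any non-zero integer, which we may take to be squarefree by absorbing squares into $r$ and $s$. By Lemma~\ref{local}(2), a failure forces $|m|$ to be a divisor of $10$ times an element of $\M_\psi$. Each $m$ gives at most $B^{3/2}/|m|$ surfaces of height at most $B$. By Lemma~\ref{split}(1), there are thus only $O(B^{3/2}(\log B)^{1/2})$ failures of this shape. In particular, these surfaces alone cannot yield the lower bound $B^{3/2}\log B$ stated in the arXiv version of \cite[Theorem~1.8]{MNS}. Nothing above relies on that statement.
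\end{remark}

\end{document}
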